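\documentclass[twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{res}[thm]{Result}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Strongly regular graphs in 2-transitive two-graphs]{A short proof of the classification of vertex-transitive strongly regular graphs in doubly transitive two-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bailey, Nagy and Smaldore determined the primitive strongly regular graphs whose two-graph has a $2$-transitive automorphism group $G$, and whose own automorphism group is a transitive maximal subgroup of $G$. Starting from the same two classification theorems, we give a shorter proof that uses no computer. A transitive subgroup of $Sp(2m,2)$ fixes a graph in the switching class exactly when the Dickson invariant of its point stabilizer extends to the whole subgroup. The affine case reduces to an edge count, and the graphs belonging to $P\Sigma L(2,q)$ are written down explicitly.
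\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A graph on $v$ vertices is \textit{strongly regular}, or an $srg(v,k,\lambda,\mu)$, if it has valency $k$ and two distinct vertices have $\lambda$ or $\mu$ common neighbours according as they are adjacent or not. It is \textit{primitive} if neither it nor its complement is disconnected. Our names for particular graphs are those of \cite{BVM}.

The \textit{two-graph} of a graph with vertex set $V$ is $\T=(V,T)$, where $T$ consists of the triples of vertices that carry an odd number of edges. The graphs on $V$ with a given two-graph form its \textit{switching class}. We call $\T$ \textit{trivial} if $T$ contains no triple or every triple. Taylor \cite{Taylor1992} showed that a nontrivial two-graph with a $2$-transitive automorphism group is of affine, symplectic, linear, unitary, Ree or sporadic type; see Result~\ref{res:taylor}.

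Write $G^{(\infty)}$ for the last term of the derived series of $G$. We give a new proof of the following theorem of Bailey, Nagy and Smaldore, together with its converse.

\begin{thm}[{\cite[Theorem 1.1]{BNS}}]\label{thm:main}
Let $\T$ be the two-graph of a primitive strongly regular graph $\Gamma$. Suppose that $G=\Aut(\T)$ is $2$-transitive, and that $H=\Aut(\Gamma)$ is transitive, is maximal in $G$, and does not contain $G^{(\infty)}$. Then $(G,H,\Gamma)$ appears in Table~\ref{tab:main}, up to isomorphism and complementation of $\Gamma$. Conversely, every row of the table occurs.
\end{thm}

\begin{table}[ht]
\centering
\caption{The triples $(G,H,\Gamma)$}\label{tab:main}
\small
\begin{tabular}{llll}
$G$ & $H$ & $\Gamma$ & Conditions\\ \hline\hline
$ASp(2m,2)$ & $\F_2^{2m}\rtimes O^\pm(2m,2)$ & $VO^\pm_{2m}(2)$ & $m\ge2$\\ \hline
$Sp(2m,2)$ & $O^\pm(2m,2)$ & $NO^\pm_{2m}(2)$ & $m\ge3$\\
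 & $Sp(m,4)\rtimes C_2$ & $NO^\pm_{m+1}(4)$ & $m\ge4$ even\\ \hline
$P\Sigma L(2,q)$ & $C_{\frac{q+1}{2}}\rtimes C_{4e}$ & $\Gamma_X$ (Section~\ref{sec:linear}) & $q=p^{2e}>9$, $p\equiv3\pmod 4$\\ \hline\hline
$Sp(6,2)$ & $G_2(2)$ & $U_3(3)$-graph & $v=36$\\ \hline
$Sp(8,2)$ & $S_{10}$ & $J(10,3,1)$ & $v=120$\\
 & $PSL(2,17)$ & $srg(136,63,30,28)$ & $v=136$\\ \hline
$P\Sigma L(2,9)$ & $S_5$ & Petersen graph & $v=10$\\ \hline
$HS$ & $M_{22}$ & $srg(176,70,18,34)$ & $v=176$\\ \hline\hline
\end{tabular}
\end{table}

As in \cite{BNS}, Taylor's theorem supplies the candidates for $G$, and the factorization theorem of Liebeck, Praeger and Saxl \cite{LPS} supplies those for $H$. The problem is to decide which candidates fix a graph in the switching class, and to find that graph. Here our proof differs in three ways.
\begin{enumerate}[1)]
\item \textbf{Symplectic type.} A single criterion, Proposition~\ref{pr:dickson}, decides all candidates. It replaces three separate nonexistence arguments of \cite{BNS}, which use the character table of $PGL(2,2^m)$ and the switching equivalence of \cite{NS}. It also replaces the GAP computations, and its general form does the same for $HS$.
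\item \textbf{Affine type.} An edge count replaces Guralnick's theorem on subgroups of prime power index.
\item \textbf{Linear type.} A calculation modulo $4$ exhibits the graphs. No cochains or affine actions on the switching class are needed.
\end{enumerate}

No result of \cite{BNS} is assumed. We do take from that paper the overall plan, the rank $3$ arguments of Section~\ref{sec:uniqueness}, and, in linear type, the use of a cyclic subgroup of odd order and of an element of $PGL(2,q)$ outside $G$. Lifting automorphisms of a two-graph to signed permutation matrices is classical: see Taylor \cite{Taylor1977}, Cameron's cohomological treatment \cite{Cameron}, and, for complex lines, Iverson and Mixon \cite{IM}. Section~\ref{sec:monomial} consists of a standard determinant argument and Frobenius reciprocity in this setting, and we claim no novelty for it. The model in Section~\ref{sec:linear} is essentially the two-circulant form of the Paley conference matrix \cite{GS}. The set $X$ used there is the connection set of a Peisert graph \cite{Peisert}; compare also the use of quartic cyclotomy for conference matrices in \cite{MS}.

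Section~\ref{sec:prelim} states the results that we quote, and Section~\ref{sec:monomial} gives the general criterion. Sections~\ref{sec:affine} and \ref{sec:linear} settle the affine and linear types. Section~\ref{sec:nonexistence} eliminates the subgroups of $Sp(2m,2)$ that fix no graph, and Section~\ref{sec:uniqueness} identifies the remaining graphs and completes the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Two-graphs}
The \textit{Seidel matrix} $S$ of a graph has zero diagonal, and for $x\neq y$ its entry $S_{xy}$ is $-1$ or $1$ according as $x,y$ are adjacent or not. \textit{Switching} with respect to $Y\subseteq V$ changes the signs of the rows and columns indexed by $Y$. Two graphs have the same two-graph if and only if they differ by a switching, and they then determine the pair $\{Y,V\setminus Y\}$. A two-graph has \textit{regularity} $a$ if every pair of vertices lies in exactly $a$ of its triples.

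\begin{res}[{\cite[Section 10.3]{BH}}]\label{res:seidel}
Let $\Gamma$ be a graph on $v$ vertices whose two-graph is nontrivial of regularity $a$, and let $S$ be its Seidel matrix.
\begin{enumerate}[(i)]
\item $S^2=(v-2-2a)S+(v-1)I$.
\item If $\Gamma$ is regular of valency $k$, then $v-1-2k$ is an eigenvalue of $S$, and $\Gamma$ is strongly regular with $\lambda=k+\frac{a-v}{2}$ and $\mu=k-\frac a2$.
\end{enumerate}
\end{res}

In (ii) we have $\mu<k$, so the complement of $\Gamma$ is connected. The same applies with $\Gamma$ and its complement interchanged, so $\Gamma$ is primitive.

Given a nontrivial two-graph $\T$, we say that $H\le\Aut(\T)$ \textit{fixes a graph} if it leaves invariant some graph in the switching class of $\T$. Such a graph is neither complete nor edgeless. In particular, \emph{a $2$-transitive group fixes no graph}.

\subsection{2-transitive two-graphs}
Let $W=\F_2^{2m}$ carry a nondegenerate alternating form $\langle\cdot,\cdot\rangle$. For $\eps=\pm1$, let $V^\eps$ be the set of quadratic forms of type $\eps$ with this polar form. The group $Sp(2m,2)$ is $2$-transitive on $V^\eps$, with point stabilizer $O^\eps(2m,2)$.

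\begin{res}[{\cite[Theorems 1 and 2]{Taylor1992}, \cite[Section 6]{Taylor1977}}]\label{res:taylor}
Let $\T$ be a nontrivial two-graph such that $G=\Aut(\T)$ is $2$-transitive. Up to isomorphism and complementation, $\T$ is one of the following.
\begin{description}
\item[Affine type] $G=ASp(2m,2)=W\rtimes Sp(2m,2)$, $m\geq2$, and $V=W$. The triples are those with $\langle x,y\rangle+\langle y,z\rangle+\langle z,x\rangle=1$.
\item[Symplectic type] $G=Sp(2m,2)$, $m\ge3$, and $V=V^\eps$. Here $v=2^{m-1}(2^m+\eps)$ and $a=2^{2m-2}+\eps2^{m-1}-2$.
\item[Linear type] $G=P\Sigma L(2,q)$, $q\equiv1\pmod4$, and $V=PG(1,q)$. The triples are those spanned by vectors $x,y,z$ with $[x,y][y,z][z,x]$ a nonsquare, where $[\cdot,\cdot]$ is a nonzero alternating form on $\F_q^2$. Here $a=(q-1)/2$.
\item[Unitary type] $G=P\Gamma U(3,q)$, $q\ge5$ odd, and $v=q^3+1$.
\item[Ree type] $G=Ree(q)\rtimes\Aut(\F_q)$, $q=3^{2e+1}\ge27$, and $v=q^3+1$.
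\item[Sporadic type] $G=HS$ with $v=176$ and $a=72$, or $G=Co_3$ with $v=276$.
\end{description}
\end{res}

\subsection{Transitive maximal subgroups}
A subgroup $H$ of $G$ is transitive if and only if $G=G_xH$, and the stabilizer $G_x$ is maximal because $G$ is $2$-transitive. The tables of maximal factorizations therefore list the candidates for $H$.

\begin{res}[{\cite[Theorems A, B and C]{LPS}}]\label{res:LPS}
Let $G$ be an almost simple group from Result~\ref{res:taylor}, with socle $L=G^{(\infty)}$. Let $H$ be a transitive maximal subgroup of $G$ with $L\not\le H$.
\begin{enumerate}[(i)]
\item $G$ is not of Ree type and $G\ne Co_3$. In unitary type, $q=5$ and $H\cap L\cong A_7$.
\item If $G=HS$, then $H\cong M_{22}$.
\item If $G=P\Sigma L(2,q)$ and $q>9$ is a square, then $H$ is conjugate to the group of those elements of $G$ that are induced by $\Gamma L(1,q^2)$.
\item If $G=Sp(2m,2)$ acts on $V^\eps$, then $H$ is one of the following:
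\begin{enumerate}[(a)]
\item the stabilizer $O^{-\eps}(2m,2)$ of a form in $V^{-\eps}$;
\item a field extension subgroup $Sp(2m/b,2^b)\rtimes C_b$, where $b$ is a prime dividing $m$;
\item the stabilizer of a totally isotropic $m$-space $U$, where $\eps=-1$;
\item the stabilizer of $\{U,U^\perp\}$ for a nondegenerate $m$-space $U$, where $\eps=-1$ and $m$ is even;
\item $G_2(2)$, where $m=3$;
\item $S_{10}$, where $m=4$ and $\eps=-1$;
\item $PSL(2,17)$, where $m=4$ and $\eps=1$.
\end{enumerate}
\end{enumerate}
Conversely, the subgroups in (ii) and (iv) are transitive and maximal in $G$.
\end{res}

For maximality, see also \cite{BHR,Atlas,KL}. We need a few standard facts about the small groups that occur.

\begin{res}[{\cite{BVM,Atlas}}]\label{res:atlas}
\leavevmode
\begin{enumerate}[(i)]
\item The subgroups $A_7$ of $PSU(3,5)$ form three conjugacy classes, which $PGU(3,5)$ permutes transitively.
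\item A transitive action of $G_2(2)$ of degree $28$ is $2$-transitive. One of degree $36$ has rank $3$ and yields the $U_3(3)$-graph; its restriction to $PSU(3,3)$ is transitive with stabilizer $PSL(2,7)$.
\item Transitive actions of $S_{10}$, $PSL(2,17)$ and $M_{22}$ of degrees $120$, $136$ and $176$ have stabilizers $S_3\times S_7$, $D_{18}$ and $A_7$, respectively. The last has rank $3$, with subdegrees $1,70,105$.
\item The faithful irreducible characters of the double cover $2.HS$ have degree at least $56$.
\end{enumerate}
\end{res}

\section{The monomial action on the switching class}\label{sec:monomial}

Let $\T$ be a two-graph, let $G=\Aut(\T)$, and fix the Seidel matrix $S$ of one graph in the switching class. Matrices act on row vectors, and $(e_x)_{x\in V}$ is the standard basis of $\mathbb R^V$.

A permutation of $V$ lies in $G$ exactly when it maps our graph to a switched copy, that is, when it underlies a signed permutation matrix commuting with $S$. These matrices form a group $\widehat G$ with $\widehat G/\{\pm I\}\cong G$. A \textit{lift} of $G$ is a homomorphism $g\mapsto M_g$ into $\widehat G$ such that $M_g$ has underlying permutation $g$.

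\begin{lem}\label{lm:lift}
If $S$ has an eigenspace $E$ of odd dimension, then $G$ has a lift.
\end{lem}
\begin{proof}
The two matrices $\pm M$ above $g$ are orthogonal and preserve $E$. Exactly one of them has determinant $1$ on $E$; call it $M_g$.
\end{proof}

A \textit{sign character} of a group is a homomorphism to $\{\pm1\}$. Given a lift, each vertex $x$ determines a sign character $\theta_x$ of $G_x$ by $e_xM_g=\theta_x(g)e_x$.

\begin{prop}\label{pr:criterion}
Suppose that $G$ has a lift. Let $H\le G$ be transitive and let $x\in V$. The graphs fixed by $H$ correspond bijectively to the sign characters $\chi$ of $H$ that agree with $\theta_x$ on $H_x$. Every such $\chi$ agrees with $\theta_y$ on $H_y$ for all $y\in V$.
\end{prop}
\begin{proof}
For $s\in\{\pm1\}^V$, let $\Gamma_s$ be the graph with Seidel matrix $(s_ys_zS_{yz})$. These graphs make up the switching class, and $\Gamma_s=\Gamma_t$ if and only if $t=\pm s$. Since $M_g$ commutes with $S$, the permutation $g$ maps $\Gamma_s$ to $\Gamma_{sM_g}$. Thus $H$ fixes $\Gamma_s$ if and only if there is a sign character $\chi$ with
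\begin{equation}\label{eq:eigen}
sM_h=\chi(h)s\qquad\text{for all }h\in H.
\end{equation}
For $h\in H_y$, the $y$-coordinate of \eqref{eq:eigen} reads $\theta_y(h)=\chi(h)$.

Conversely, let $\chi$ agree with $\theta_x$ on $H_x$. The vector $\chi(h)e_xM_h=\pm e_{x^h}$ then depends only on the coset $H_xh$. Its sum over all cosets is a vector $s\in\{\pm1\}^V$ satisfying \eqref{eq:eigen}. By transitivity, a solution of \eqref{eq:eigen} is determined by its $x$-coordinate, so $s$ is unique up to sign.
\end{proof}

In particular, $H$ fixes a graph whenever it has a transitive normal subgroup $N$ such that $\theta_x$ is trivial on $N_x$. Indeed, $\theta_x$ then defines a sign character of $H_x/N_x\cong H/N$.

\section{Affine type two-graphs and their graphs}\label{sec:affine}

Recall that $VO^\pm_{2m}(2)$ is the graph on $W$ in which distinct $x,y$ are adjacent when $Q(x+y)=0$, for a form $Q\in V^{\pm}$.

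\begin{prop}\label{pr:affine}
Let $\T$ be of affine type. The graphs in its switching class whose automorphism group is transitive and maximal in $G$ are the complements of the graphs $VO^\pm_{2m}(2)$. Their automorphism groups are $W\rtimes O^\pm(2m,2)$.
\end{prop}
\begin{proof}
Let $\Gamma$ be such a graph, with valency $k$ and group $H$. Suppose that $H$ does not contain the translation group $W$. Then $G=WH$, so the linear parts of the elements of $H$ are transitive on nonzero vectors. The number $n$ of vertices $x$ adjacent to $x+u$ is therefore the same for all $u\ne0$. Counting ordered adjacent pairs gives
\[2^{2m}k=(2^{2m}-1)n.\]
Hence $2^{2m}-1$ divides $k$, and $\Gamma$ is complete or edgeless. This is impossible.

So $W\le H$, and there is a function $Q:W\to\F_2$ with $Q(0)=0$ such that $x,y$ are adjacent exactly when $Q(x+y)=1$. The triples $\{0,x,y\}$ show that
\[Q(x)+Q(y)+Q(x+y)=\langle x,y\rangle .\]
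Thus $Q\in V^\pm$, the complement of $\Gamma$ is $VO^\pm_{2m}(2)$, and $H=W\rtimes O(Q)$.

Conversely, each $Q\in V^\pm$ defines in this way a graph with two-graph $\T$. Its group $W\rtimes O(Q)$ is maximal in $G$, since $O(Q)$ is a point stabilizer in a $2$-transitive action of $Sp(2m,2)$.
\end{proof}

\section{Linear type two-graphs and their graphs}\label{sec:linear}

Let $\T$ be of linear type. Then $S^2=qI$ by Result~\ref{res:seidel}, so a regular graph in the switching class has valency $(q\pm\sqrt q)/2$. We may therefore assume that $q=p^{2e}$, with $p$ an odd prime.

Identify $\F_q^2$ with $\F_{q^2}$ and choose a primitive element $\omega$. The points of $V$ are spanned by the powers $\omega^i$, with $i$ taken modulo $q+1$. Put $\iota=\omega^{(q+1)/2}$. Then $\iota^q=-\iota$, and $\nu=\iota^2=\omega^{q+1}$ generates $\F_q^*$. As the alternating form we take
\[[x,y]=(xy^q-x^qy)/\iota .\]
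The group $\Gamma L(1,q^2)$ consists of the maps $g:x\mapsto\omega^cx^{p^j}$, and direct substitution gives
\begin{equation}\label{eq:multiplier}
[x^g,y^g]=\nu^{\,c+(p^j-1)/2}\,[x,y]^{p^j}.
\end{equation}
Such a map preserves $\T$ if and only if $c+(p^j-1)/2$ is even. Let $H_0\le G$ be the group induced on $V$ by the maps satisfying this condition. It is the subgroup in Result~\ref{res:LPS}(iii).

Since $q+1\equiv2\pmod4$, multiplication by $\nu$ adds $2$ to the exponent $i$ modulo $4$. Every point therefore has a representative in
\[X=\{\omega^i\mid i\equiv0,1\pmod4\},\]
which is unique up to a square factor from $\F_q^*$. Define $\Gamma_X$ by joining two points when their representatives $x,y\in X$ make $[x,y]$ a nonsquare. This is symmetric because $-1$ is a square, and the two-graph of $\Gamma_X$ is $\T$ by definition. The set $\omega X$ defines a graph $\Gamma_{\omega X}$ in the same way.

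\begin{prop}\label{pr:linear}
The group $H_0$ is transitive if and only if $p\equiv3\pmod4$. In that case $H_0\cong C_{\frac{q+1}{2}}\rtimes C_{4e}$, and $H_0$ fixes exactly two graphs, $\Gamma_X$ and $\Gamma_{\omega X}$. Each is isomorphic to the complement of the other.
\end{prop}
\begin{proof}
On exponents modulo $q+1$, the elements of $H_0$ act as $i\mapsto p^ji+c$. The even translations form a normal cyclic subgroup $C$ of odd order $(q+1)/2$, whose two orbits are the even and the odd points. If $p\equiv1\pmod4$, then $c$ is always even, so $H_0$ preserves these orbits.

Let $p\equiv3\pmod4$. The condition defining $H_0$ is now $c\equiv j\pmod2$. The element $\sigma:i\mapsto pi+(q+1)/2$ of $H_0$ interchanges the two orbits, so $H_0$ is transitive. As $\sigma^2$ is $i\mapsto p^2i$ and $p$ has order $4e$ modulo $q+1$, we get $H_0=C\rtimes\langle\sigma\rangle$ with $\sigma$ of order $4e$.

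Changing $c$ by $q+1$ does not change the permutation of $V$. We may thus take $c\equiv0\pmod4$ when $j$ is even and $c\equiv1\pmod4$ when $j$ is odd. Modulo $4$, the map on exponents is then $i\mapsto i$ or $i\mapsto1-i$, so it preserves $X$. By \eqref{eq:multiplier}, $H_0$ fixes $\Gamma_X$.

The graphs fixed by $H_0$ arise from $\Gamma_X$ by switching with respect to the $H_0$-invariant pairs $\{Y,V\setminus Y\}$. Having odd order, $C$ fixes such a set $Y$. The only nontrivial pair is therefore the one formed by the even and the odd points. This switching multiplies the even representatives by $\nu$, and so produces $\Gamma_{\omega X}$. Finally, $[\omega x,\omega y]=\nu[x,y]$, so multiplication by $\omega$ maps $\Gamma_X$ onto the complement of $\Gamma_{\omega X}$.
\end{proof}

For $q>9$ these are the graphs of \cite[Section 6]{BNS}, which are defined there as the graphs fixed by the same group. By Result~\ref{res:seidel}, their parameters are
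\[\Bigl(q+1,\ \frac{q\pm\sqrt q}{2},\ \frac{(\sqrt q\pm1)^2}{4}-1,\ \frac{(\sqrt q\pm1)^2}{4}\Bigr).\]

\section{Nonexistence results}\label{sec:nonexistence}

In this section $\T$ is of symplectic type, with $G=Sp(2m,2)$, $m\ge3$, and $V=V^\eps$.

\subsection{The Dickson invariant}
By Result~\ref{res:seidel}(i), the eigenvalues of $S$ are $1+\eps2^{m-1}$ and $1-\eps2^m$. A regular graph in the switching class therefore has valency
\begin{equation}\label{eq:valency}
2^{2m-2}-1\qquad\text{or}\qquad 2^{2m-2}+3\eps2^{m-2}-1 .
\end{equation}
Since $\tr S=0$, the first eigenvalue has multiplicity $(4^m-1)/3$. This is odd, so $G$ has a lift by Lemma~\ref{lm:lift}.

Regarding $g\in G$ as a linear map of $W$, put
\[\delta(g)=(-1)^{\rank(g-1)}.\]
This is a class function on $G$, but not a homomorphism. Its restriction to an orthogonal subgroup $O^\pm(2m,2)$ is the \textit{Dickson invariant}. For $m\ge3$, that restriction is a sign character whose kernel is the commutator subgroup \cite[Chapter 11]{TaylorBook}. It is thus the only nontrivial sign character of $O^\pm(2m,2)$.

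\begin{prop}\label{pr:dickson}
Let $H\le G$ be transitive and let $Q\in V^\eps$. The graphs fixed by $H$ correspond bijectively to the sign characters $\chi$ of $H$ that agree with $\delta$ on $H_Q$. Every such $\chi$ agrees with $\delta$ on all elements of $H$ that fix a vertex.
\end{prop}
\begin{proof}
If $\theta_Q$ were trivial, then $G$ would fix a graph by Proposition~\ref{pr:criterion}, although it is $2$-transitive. Hence $\theta_Q=\delta$ on $G_Q=O^\eps(2m,2)$, for every vertex $Q$. Now apply Proposition~\ref{pr:criterion} to $H$.
\end{proof}

\subsection{Field extension subgroups of odd degree}
Let $b$ divide $m$ and put $K=\F_{2^b}$. The field extension subgroup arises by viewing $W$ as a $K$-space with an alternating form $[\cdot,\cdot]$ such that $\langle\cdot,\cdot\rangle=\Tr[\cdot,\cdot]$, where $\Tr$ is the trace from $K$ to $\F_2$.

\begin{prop}\label{pr:odd}
If $b$ is an odd prime, then $H=Sp(2m/b,2^b)\rtimes C_b$ fixes no graph.
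\end{prop}
\begin{proof}
Take $Q\in V^\eps$ and a vector $u$ with $Q(u)=1$. The subspace $Ku$ is totally isotropic, so $Q$ is additive on it. Hence $Q(cu)=\Tr(\gamma c)$ for all $c\in K$ and some $\gamma\ne0$. Replacing $u$ by $\gamma^{-1}u$, we may assume that $\gamma=1$. The $K$-transvection $t:z\mapsto z+[z,u]u$ then fixes $Q$, since
\[Q(z^t)=Q(z)+\Tr([z,u])+\Tr([z,u]^2)=Q(z).\]
The image of $t-1$ is $Ku$, so $\delta(t)=(-1)^b=-1$. But $t$ lies in the perfect group $Sp(2m/b,2^b)$, on which every sign character is trivial. Proposition~\ref{pr:dickson} gives the result.
\end{proof}

\subsection{Stabilizers of subspaces and decompositions}

\begin{prop}\label{pr:subspace}
The subgroups in Result~\ref{res:LPS}(iv)(c) and (d) fix no graph.
\end{prop}
\begin{proof}
In both cases $H$ contains the transvection $t_u:z\mapsto z+\langle z,u\rangle u$ for every nonzero $u\in U$. Moreover, $U$ contains a totally isotropic $2$-space $\{0,u,w,u+w\}$. The product $r=t_ut_wt_{u+w}$ is the map
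\[z\mapsto z+\langle z,u\rangle w+\langle z,w\rangle u .\]
So $\delta(r)=1$, while $\delta$ takes the value $-1$ on each of the three factors.

All four elements fix a vertex. Indeed, substitution shows that $t_u$ fixes $Q$ when $Q(u)=1$, and that $r$ fixes $Q$ when $Q(u)=Q(w)=0$. Both kinds of form occur in $V^\eps$: every member of $V^\eps$ has a nonsingular vector and, as $m\ge3$, a totally singular $2$-space, and $G$ is transitive on nonzero vectors and on totally isotropic $2$-spaces. A sign character $\chi$ as in Proposition~\ref{pr:dickson} would therefore satisfy $1=\chi(r)=(-1)^3$.
\end{proof}

\section{Existence and uniqueness results}\label{sec:uniqueness}

A group of rank at most $3$ preserves at most one complementary pair of graphs besides the complete and edgeless graphs. This identifies most of the remaining graphs.

\subsection{Two-graphs of symplectic type}
We keep the notation of Section~\ref{sec:nonexistence}. The quadratic forms with the same polar form as $Q$ are the forms $Q+\langle u,\cdot\rangle$ with $u\in W$. Since $Q(z)+\langle u,z\rangle=Q(z+u)+Q(u)$, counting zeros shows that such a form has the type of $Q$ exactly when $Q(u)=0$.

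\begin{prop}\label{pr:symplectic}
Each of the following transitive subgroups $H$ fixes a graph. Up to isomorphism and complementation, every graph $\Gamma$ fixed by $H$ is as stated.
\begin{enumerate}[(A)]
\item $H=O^{-\eps}(2m,2)$ and $\Gamma=NO^{-\eps}_{2m}(2)$.
\item $m$ is even, $H=Sp(m,4)\rtimes C_2$ and $\Gamma=NO^\eps_{m+1}(4)$.
\item $v=36$, $H=G_2(2)$ and $\Gamma$ is the $U_3(3)$-graph.
\item $v=120$, $H=S_{10}$ and $\Gamma=J(10,3,1)$.
\item $v=136$, $H=PSL(2,17)$ and $\Gamma$ is an $srg(136,63,30,28)$.
\end{enumerate}
\end{prop}
\begin{proof}
In each case, existence comes from Proposition~\ref{pr:dickson} or from the remark after Proposition~\ref{pr:criterion}.

(A) Here $\delta$ is itself a sign character of $H$, so $H$ fixes a graph. Write $H=O(Q_0)$. The map $u\mapsto Q_0+\langle u,\cdot\rangle$ identifies $V^\eps$ with the set of nonsingular vectors of $Q_0$. By Witt's theorem, the orbit of a pair of distinct such vectors is determined by $\langle u,w\rangle$. So $H$ has rank $3$, and the relation $\langle u,w\rangle=0$ defines $NO^{-\eps}_{2m}(2)$.

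(B) The normal subgroup $N=Sp(m,4)$ is $\F_4$-linear, so $\delta=1$ on $N$. Let $R$ be an $\F_4$-quadratic form of type $\eps$ with polar form $[\cdot,\cdot]$. The forms with this polar form are $R+[u,\cdot]^2$, and the trace maps them bijectively onto the forms $\Tr R+\langle u,\cdot\rangle$. This bijection commutes with $N$ and preserves type \cite[Section 4.3]{KL}. Hence $N$ is transitive on $V^\eps$, and $H$ fixes a graph.

The vertices correspond to the vectors $u$ with $\Tr R(u)=0$, that is, with $R(u)\in\{0,1\}$. By Witt's theorem, the stabilizer $O(R)$ has three orbits on these vectors, so $N$ has rank $3$. Projection from the nucleus identifies the $\F_4$-forms of type $\eps$ with the nonsingular hyperplanes of type $\eps$ of a parabolic quadric in $PG(m,4)$. These are the vertices of the $N$-invariant graph $NO^\eps_{m+1}(4)$, which is therefore $\Gamma$ or its complement.

(C) By Result~\ref{res:atlas}(ii), the normal subgroup $PSU(3,3)$ is transitive with a perfect stabilizer, so $H$ fixes a graph. The action of $H$ has rank $3$ and yields the $U_3(3)$-graph.

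(D) The stabilizer $H_Q=S_3\times S_7$ is generated by transpositions. These are conjugate in $H$, so $\delta$ takes the same value on all of them. On $H_Q$, therefore, $\delta$ agrees with the trivial character or with the parity character of $S_{10}$, and $H$ fixes a graph. The vertices are the $3$-subsets of a $10$-set, and the subdegrees for intersection sizes $0,1,2$ are $35,63,21$. By \eqref{eq:valency}, the valency is $63$ or $51$. The only possibility is to join the subsets that meet in one point, which gives $J(10,3,1)$.

(E) Choose involutions $t,t'\in H$ whose product has order $17$. As $2$ has order $8$ modulo $17$, this product fixes no nonzero vector of $W=\F_2^8$. So the fixed spaces of $t$ and $t'$ meet trivially. Each has dimension at least $4$, hence exactly $4$, and $\delta(t)=1$. All involutions of $H$ are conjugate, and $H_Q=D_{18}$ is generated by involutions. Thus $\delta=1$ on $H_Q$, and the simple group $H$ fixes exactly one graph.

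The subgroup of order $3$ in $H_Q$ has the maximal subgroup $H_Q$ as its normalizer, so it lies in no other vertex stabilizer. Hence $C_9\le H_Q$ is semiregular on the other $135$ vertices, and $9$ divides the valency. By \eqref{eq:valency}, the valency is $63$ or $75$, so it is $63$. Result~\ref{res:seidel}(ii) with $a=70$ gives $\lambda=30$ and $\mu=28$.
\end{proof}

\subsection{The Higman--Sims two-graph}

\begin{prop}\label{pr:HS}
Let $G=HS$. The subgroup $M_{22}$ fixes exactly one graph, namely its rank $3$ graph $srg(176,70,18,34)$.
\end{prop}
\begin{proof}
By Result~\ref{res:seidel}(i), $S$ has eigenvalues $35$ and $-5$, with multiplicities $22$ and $154$. So $\widehat G$ has a representation of degree $22$ in which $-I$ acts as $-1$. By Result~\ref{res:atlas}(iv), $\widehat G$ is not $2.HS$; hence it splits, and $G$ has a lift. Both $M_{22}$ and its stabilizer $A_7$ are perfect, so $M_{22}$ fixes exactly one graph by Proposition~\ref{pr:criterion}. The valency is $70$ or $90$ by Result~\ref{res:seidel}(ii), and the subdegrees $70$ and $105$ force it to be $70$. The same result gives $\lambda$ and $\mu$.
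\end{proof}

\subsection{The graph on 136 vertices}
An $srg(136,63,30,28)$ with full automorphism group $PSL(2,17)$, acting transitively, was known from earlier computer work; see \cite[Section 3.4.5]{BNS} for references. The only purpose of the next proposition is to show, by hand, that the graph in (E) is that graph.

\begin{prop}\label{pr:136}
Up to isomorphism, there is at most one vertex-transitive $srg(136,63,30,28)$ with full automorphism group $H\cong PSL(2,17)$.
\end{prop}
\begin{proof}
We may take the vertices to be the cosets of $D_{18}$; this action extends to $PGL(2,17)$. By the character table \cite{Atlas}, the permutation character is
\[1+(9_a+9_b)+16_a+(16_b+16_c+16_d)+17+2\cdot18_a ,\]
where brackets enclose Galois conjugates, the other constituents are rational, and all are realizable over $\mathbb R$. The adjacency matrix $A$ has eigenvalues $63,7,-5$, and is determined by its $7$-eigenspace, which is rational of dimension $51$. This space affords $16_a+17+9_a+9_b$ or $16_a+17+18_a$. In the first case $A$ would be invariant under $PGL(2,17)$. So the graph is determined by a copy of $18_a$, and these copies are parametrized by the lines through the origin in $\mathbb R^2$.

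Let two different such graphs correspond to lines at an angle $\varphi\le90^\circ$. Then $A-A'=12(P-P')$, where $P,P'$ are the orthogonal projections onto the two copies. Computing $\tr(A-A')^2$ in two ways gives
\[136\,d=12^2\cdot18\cdot2\sin^2\varphi ,\]
where $d$ is the size of the symmetric difference of the two neighbourhoods of a vertex. These neighbourhoods have equal size and are unions of $C_9$-orbits of length $9$, so $18$ divides $d$. Hence $\sin^2\varphi$ is $17/36$ or $17/18$, and $\varphi$ lies in $(43^\circ,44^\circ)$ or $(76^\circ,77^\circ)$. For three concurrent lines in a plane, either the three angles have sum $180^\circ$ or one is the sum of the other two. Neither is possible with these values. So there are at most two graphs. An element of $PGL(2,17)\setminus H$ maps any one of them to a different one, so they are isomorphic.
\end{proof}

\subsection{Proof of the main theorem}

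\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\T$ were trivial, then $\Gamma$ or its complement would be edgeless or complete bipartite, which contradicts primitivity. Complementing $\Gamma$ if necessary, we may take $\T$ as in Result~\ref{res:taylor}.

The affine type is covered by Proposition~\ref{pr:affine}. In linear type $q$ is a square. If $q=9$, then $\Gamma$ or its complement is an $srg(10,3,0,1)$, hence the Petersen graph, and $H\cong S_5$. If $q>9$, apply Result~\ref{res:LPS}(iii) and Proposition~\ref{pr:linear}.

Result~\ref{res:LPS}(i) excludes the Ree type and $Co_3$. In unitary type it leaves only $q=5$ with $H\cap L\cong A_7$. But $G=HL$ by maximality, so $G$ would fix the $L$-class of $H\cap L$, contrary to Result~\ref{res:atlas}(i). For $G=HS$, apply Result~\ref{res:LPS}(ii) and Proposition~\ref{pr:HS}.

In symplectic type, $H$ is listed in Result~\ref{res:LPS}(iv). Propositions~\ref{pr:odd} and \ref{pr:subspace} exclude (b) with $b$ odd, (c) and (d). The group $G_2(2)$ on $28$ points is $2$-transitive and so fixes no graph. Proposition~\ref{pr:symplectic} treats all the remaining cases.

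For the converse, each $H$ in Table~\ref{tab:main} is transitive and fixes the stated graph, by Propositions~\ref{pr:affine}, \ref{pr:linear}, \ref{pr:symplectic} and \ref{pr:HS}. In the case $q=9$, the graph $\Gamma_X$ is the Petersen graph or its complement, and its group $S_5$ is maximal in $G\cong S_6$. For $q>9$, the group $H_0$ induces every field automorphism, so $H_0L=G$. A maximal subgroup containing $H_0$ is thus transitive and does not contain $L$; by Result~\ref{res:LPS}(iii) it equals $H_0$. The other subgroups are maximal by Proposition~\ref{pr:affine} and Result~\ref{res:LPS}.

In every row $G^{(\infty)}$ is $2$-transitive and so fixes no graph. Hence $\Aut(\Gamma)$ does not contain $G^{(\infty)}$, and $\Aut(\Gamma)=H$ by maximality. Finally, $\Gamma$ is regular, so it is strongly regular and primitive by Result~\ref{res:seidel} and the remark following it.
\end{proof}

\end{document}
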